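\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\Maj}{\mathfrak M}

\title{The order of magnitude of maximal cubic Weyl sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11L15, 11L07, 11K60, 42B25}
\keywords{Weyl sums, maximal estimates, complete exponential sums, metric theory}

\begin{document}
\begin{abstract}
We determine the distribution function of
\[
\W_N(x)=\sup_{t\in\T}\Big|\sum_{n=1}^N e(nx+n^3t)\Big|
\]
up to constant factors. Its $L^p(\T)$ norm has order $N^{3/4}(\log N)^{15/4}$ for $p<4$, order $N^{3/4}(\log N)^4$ for $p=4$, and order $N^{1-1/p}$ for $p>4$. For $p\ge4$ we obtain asymptotic formulas. These norms were previously known up to $N^\varepsilon$, and the exact order was known for quadratic sums by a theorem of Baker. We also give a necessary and sufficient series test for the growth of $\W_N(x)$ at almost every $x$. In every degree $k\ge3$ we find the exact order of the major-arc contribution, which gives the lower bound $N^{3/4}(\log N)^{((k-1)^4-1)/4}$ on a set of measure $\gg1$. The main ingredient is a sharp count of large complete exponential sums.
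\end{abstract}
\maketitle

\section{Introduction}
Throughout, $e(z)=e^{2\pi iz}$, and $|E|$ is the normalized Haar measure of a set $E\subset\T=\R/\Z$. Given a degree $k\ge2$ and a length $N$, put
\[
S_N(x,t)=\sum_{n=1}^N e(nx+n^kt),\qquad \W_N(x)=\sup_{t\in\T}|S_N(x,t)|.
\]
Our estimates are expressed in terms of
\begin{equation}\label{eq:Phi}
\kappa=(k-1)^4,\qquad
\Phi_N(\lambda)=\min\Big\{1,\ \frac{N^3}{\lambda^4}\Big(\log\frac{2N}{\lambda}\Big)^{\kappa-1}\Big\}\quad(0<\lambda\le N).
\end{equation}

In degree two the size of $\W_N$ is known. Barron~\cite{barron} obtained the bound $N^{3/4+\varepsilon}$ for its $L^4$ norm. Baker~\cite{baker} then showed that the $L^p$ norm has order $N^{3/4}$, $N^{3/4}(\log N)^{1/4}$ or $N^{1-1/p}$ according as $p<4$, $p=4$ or $p>4$. Versions on higher-dimensional tori are due to Miao, Yuan and Zhao~\cite{myz}.

Baker, Chen and Shparlinski~\cite{bcs} estimated maximal Weyl sums of arbitrary degree. For the phase considered here, Chen, Miao, Yuan and Zhao~\cite{cmyz1,cmyz2} proved
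\begin{equation}\label{eq:known}
\|\W_N\|_{L^p(\T)}\ll N^{\max\{1-1/K_k,\,1-1/p\}+\varepsilon},\qquad
K_k=\min\{2^{k-1},k(k+1)/2\},
\end{equation}
for $k\ge3$. Together with the lower bounds of~\cite{cmyz1}, this determines the cubic norms up to a factor $N^\varepsilon$. The appendix of~\cite{cmyz2} bounds the $L^4$ norm of the major-arc part by $N^{3/4+\varepsilon}$ for $k\ge4$. The exponent $3/4$ also governs the suprema of quadratic and cubic sums along oblique lines, as shown by Brandes, Parsell, Poulias, Shakan and Vaughan~\cite{bppsv}.

Our main result settles the cubic case.

\begin{theorem}\label{thm:main}
Let $k=3$, so that $\kappa=16$. For $N\ge2$ and $0<\lambda\le N/2$,
\begin{equation}\label{eq:main}
|\{x\in\T:\W_N(x)>\lambda\}|\asymp\Phi_N(\lambda).
\end{equation}
Consequently
\[
\|\W_N\|_{L^p(\T)}\asymp_p
\begin{cases}
N^{3/4}(\log N)^{15/4},&0<p<4,\\
N^{3/4}(\log N)^{4},&p=4,\\
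N^{1-1/p},&4<p<\infty.
\end{cases}
\]
\end{theorem}

For $p\ge4$ there is a main term, given by a singular series and a singular integral.

\begin{theorem}\label{thm:asymptotic}
Let $k=3$, and let $\mathfrak S$, $Z(p)$ and $\mathfrak J(p)$ be the positive constants defined in~\eqref{eq:constants} and~\eqref{eq:J}. As $N\to\infty$,
\[
\int_\T\W_N^4\sim\frac{\mathfrak S\,\mathfrak J(4)}{2^{16}\,16!}\,N^3(\log N)^{16},
\qquad
\int_\T\W_N^p\sim Z(p)\,\mathfrak J(p)\,N^{p-1}\quad(p>4).
\]
\end{theorem}

We also determine the growth at almost every point. The result has the same form as the theorem of Fiedler, Jurkat and K\"orner~\cite{fjk} on quadratic Gauss sums.

\begin{theorem}\label{thm:ae}
Let $k=3$, and let $g:\mathbb N\to[1,\infty)$ be nondecreasing. For almost every $x\in\T$,
\[
\limsup_{N\to\infty}\frac{\W_N(x)}{N^{3/4}g(N)}
\]
equals $0$ or $\infty$ according as
\begin{equation}\label{eq:series}
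\sum_{N\ge2}\frac{(\log N)^{\kappa-1}}{N\,g(N)^4}
\end{equation}
converges or diverges.
\end{theorem}

\begin{remark}
Thus $N^{3/4}(\log N)^4(\log\log N)^{c}$ is an almost-everywhere upper bound for the cubic maximal sum exactly when $c>1/4$. The large powers of the logarithm have no counterpart in degree two. Putting $k=2$ in~\eqref{eq:Phi} and integrating gives Baker's three orders of magnitude.
\end{remark}

We now describe the proof. Near $(x,t)=(b/q,a/q)$, the sum $S_N$ is about $N$ times a normalized complete sum modulo $q$. Once $x$ is given, the supremum in $t$ leaves $a$ free, and $a$ can be chosen separately at each prime $\ell\mid q$. In degree two this gains nothing, since Gauss sums to an odd prime modulus all have the same size. In degree $k\ge3$, a monodromy theorem of Katz~\cite{katz} shows that some choice nearly attains Weil's bound $(k-1)\ell^{-1/2}$. Denominators with many prime factors therefore give higher peaks. We order the denominators by the height of their peaks and count them up to a constant factor. This count produces the exponent $\kappa-1$.

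The upper bound in~\eqref{eq:main} follows by adding the widths of the peaks, and the lower bound by estimating their overlaps. For cubes, the minor arcs contribute only $O((N\log N)^{3/4})$.

Only this last step requires $k=3$. Let $\Maj(N)$ be the set of $t\in\T$ that can be written as
\begin{equation}\label{eq:arcs}
t=\frac aq+\beta,\qquad (a,q)=1,\quad 1\le q\le N^{3/4},\quad |\beta|\le\frac1{4kqN^{k-1}},
\end{equation}
and put $\W^{\Maj}_N(x)=\sup_{t\in\Maj(N)}|S_N(x,t)|$.

\begin{theorem}\label{thm:general}
Let $k\ge3$. For $N\ge2$ and $0<\lambda\le N/2$,
\[
|\{x\in\T:\W^{\Maj}_N(x)>\lambda\}|\asymp_k\Phi_N(\lambda).
\]
In particular, for every $p>0$,
\[
\|\W_N\|_{L^p(\T)}\gg_{k,p}N^{3/4}(\log N)^{(\kappa-1)/4},\qquad
\|\W_N\|_{L^4(\T)}\gg_k N^{3/4}(\log N)^{\kappa/4}.
\]
The divergence half of Theorem~\ref{thm:ae} also holds in degree $k$.
\end{theorem}

\begin{remark}
For $k\ge4$ we do not prove the matching upper bounds for $\W_N$, and we do not improve the power of $N$ in~\eqref{eq:known}. By Theorem~\ref{thm:general}, \eqref{eq:main} would hold in degree $k$ if $S_N(x,t)\ll N^{3/4}(\log N)^{(\kappa-1)/4}$ for $t\notin\Maj(N)$. That estimate is open.
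\end{remark}

Section~\ref{sec:count} counts large complete sums. Section~\ref{sec:proof} treats the minor and major arcs and proves Theorems~\ref{thm:main} and~\ref{thm:asymptotic}, along with the estimates of Theorem~\ref{thm:general}. Section~\ref{sec:ae} proves the almost-everywhere statements. Appendix~\ref{app:katz} contains the input from algebraic geometry.

The letter $\ell$ denotes a prime, $\varphi$ is Euler's function, $d$ is the divisor function, and $\|u\|$ is the distance from $u$ to $\Z$. Implied constants may depend on $k$ and $p$. We use the Kusmin--Landau inequality and van der Corput's second derivative test as in~\cite[Theorems~2.1 and~2.2]{gk}.

\section{Counting large complete sums}\label{sec:count}
Fix $k\ge3$, and write
\[
c_q(a,b)=\frac1q\sum_{u\bmod q}e\Big(\frac{au^k+bu}q\Big),\qquad
C(q,b)=\max_{(a,q)=1}|c_q(a,b)|.
\]
If $v$ is a unit modulo $q$, then $c_q(av^k,bv)=c_q(a,b)$. Hence $C(q,b)$ depends only on $q$ and $(b,q)$. The Chinese remainder theorem then gives
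\begin{equation}\label{eq:mult}
C(q_1q_2,b)=C(q_1,b)\,C(q_2,b)\qquad\text{if }(q_1,q_2)=1.
\end{equation}
We need the following classical bounds:
\begin{align}
C(\ell,b)&\le(k-1)\ell^{-1/2}&&(\ell>k),\label{eq:weil}\\
C(q,b)&\ll q^{-1/k}&&(q\ge1),\label{eq:hua}\\
C(\ell^\nu,b)&\ll\min\{\ell^{-1},\ \ell^{-\nu/2}(b,\ell^\nu)^{1/2}\}&&(\nu\ge2).\label{eq:cz}
\end{align}
See~\cite[Lemmas~2.2--2.4]{bcs} and~\cite[Theorem~1.1]{cz}.

Higher prime powers are negligible, by the computation in~\cite[Appendix~A]{cmyz2}, which we recall. Let $\nu\ge2$ and $H=\max\{1,\nu/k\}$. At most $\ell^j$ residues $b$ satisfy $(b,\ell^\nu)=\ell^{\nu-j}$, so
\[
\sum_{b\bmod\ell^\nu}C(\ell^\nu,b)^4\ll\sum_{j\ge0}\ell^j\min\{\ell^{-4H},\ell^{-2j}\}\ll\ell^{-2H}.
\]
Summing over $\nu$, we get
\begin{equation}\label{eq:powers}
\sum_{\nu\ge2}\ \sum_{b\bmod\ell^\nu}C(\ell^\nu,b)^4\ll\ell^{-2}.
\end{equation}

At primes, Proposition~\ref{prop:katz} provides $\eta=\eta(k)\in(0,1)$ such that
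\begin{equation}\label{eq:gamma}
\gamma_\ell:=\ell\,C(\ell,1)^2=(k-1)^2+O(\ell^{-\eta}).
\end{equation}
Fix $\ell_0\ge k^8$ so that $1\le\gamma_\ell\le(k-1)^2$ for $\ell>\ell_0$. Call $q$ \emph{regular} if it is squarefree and all its prime factors exceed $\ell_0$. This includes $q=1$. For regular $q$, put
\[
\gamma(q)=\prod_{\ell\mid q}\gamma_\ell,\qquad h(q)=\frac q{\gamma(q)}.
\]
Then
\begin{equation}\label{eq:height}
C(q,b)=h(q)^{-1/2}\ \text{ if }(b,q)=1,\qquad q^{3/4}\le h(q)\le q.
\end{equation}
Sums restricted by a condition on $h$ run over regular integers.

\begin{lemma}\label{lem:count}
For $Y\ge1$,
\[
\sum_{h(q)\le Y}\varphi(q)\asymp\sum_{h(q)\le Y}q\asymp Y^2(\log2Y)^{\kappa-1}.
\]
\end{lemma}
\begin{proof}
Both sums are finite and contain the term $q=1$, so we may take $Y$ large.

For the upper bound we adapt the Chebyshev-type argument for multiplicative functions in~\cite[Theorem~01]{ht}. Since $h(\ell)\ge\ell/k^2$, Mertens' theorem gives
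\[
L:=\sum_{h(q)\le Y}\frac{\gamma(q)}{h(q)}\le\prod_{\ell\le k^2Y}\Big(1+\frac\kappa\ell\Big)\ll(\log Y)^\kappa.
\]
For $h(q)\le Y$ we have $\log Y\le Y/h(q)+\sum_{\ell\mid q}\log\ell$. Writing $q=m\ell$ and using Chebyshev's bound, we obtain
\[
\log Y\sum_{h(q)\le Y}\gamma(q)
\le YL+\sum_{h(m)\le Y}\gamma(m)\sum_{\ell\le k^2Y/h(m)}k^2\log\ell\ll YL.
\]
As $q=h(q)\gamma(q)\le Y\gamma(q)$, the upper bound follows.

For the lower bound, let $z=Y^{1/(10\kappa)}$. Give each regular $m$ with no prime factor above $z$ the weight $w(m)=\varphi(m)/h(m)^2$. By~\eqref{eq:gamma},
\[
w(\ell)=\frac\kappa\ell+O(\ell^{-1-\eta}),
\]
so the total weight is $\asymp(\log Y)^\kappa$. The weighted mean of $\log m$ is at most
\[
\sum_{\ell_0<\ell\le z}w(\ell)\log\ell=\tfrac1{10}\log Y+O(1).
\]
Hence at least half of the weight is carried by $m\le Y^{1/2}$. For such $m$, take any prime $\ell$ with $Y/(2h(m))<\ell\le Y/h(m)$. Then $\ell>\max\{z,\ell_0\}$. The resulting products $m\ell$ are therefore distinct and regular, and $h(m\ell)\le Y$. Thus
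\[
\sum_{h(q)\le Y}\varphi(q)\gg\sum_{m\le Y^{1/2}}\varphi(m)\frac{Y^2}{h(m)^2\log Y}\gg Y^2(\log Y)^{\kappa-1},
\]
where $m$ runs over the weighted integers.
\end{proof}

\begin{proposition}\label{prop:count}
For $0<\theta\le1$,
\[
\sum_{q\ge1}\ \sum_{\substack{b\bmod q\\ C(q,b)\ge\theta}}C(q,b)^2\ll\theta^{-2}\Big(\log\frac2\theta\Big)^{\kappa-1}.
\]
\end{proposition}
\begin{proof}
Given $q$ and $b$, let $q_1$ be the product of the primes $\ell>\ell_0$ with $\ell\,\|\,q$ and $\ell\nmid b$. Put $q_2=q/q_1$, and let $b_2$ be the class of $b$ modulo $q_2$. By~\eqref{eq:mult}, the sum of $C(q_2,b_2)^4$ over all pairs $(q_2,b_2)$ that can occur is an Euler product. Its factors are finite by~\eqref{eq:powers}. For $\ell>\ell_0$ they equal
\[
1+C(\ell,0)^4+O(\ell^{-2})=1+O(\ell^{-2}).
\]
Hence $\sum_{q_2,b_2}C(q_2,b_2)^4\ll1$.

The condition $C(q,b)\ge\theta$ means that $h(q_1)\le C(q_2,b_2)^2\theta^{-2}$, and there are $\varphi(q_1)$ choices for $b$ modulo $q_1$. By Lemma~\ref{lem:count},
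\[
\#\{(q,b):C(q,b)\ge\theta\}\ll\sum_{q_2,b_2}\frac{C(q_2,b_2)^4}{\theta^4}\Big(\log\frac2\theta\Big)^{\kappa-1}\ll\theta^{-4}\Big(\log\frac2\theta\Big)^{\kappa-1}.
\]
To finish, apply this bound with $2^j\theta$ in place of $\theta$ and sum over the ranges $2^j\theta\le C(q,b)<2^{j+1}\theta$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:asymptotic}}\label{sec:proof}
Fourier inversion modulo $q$ gives $e(an^k/q)=\sum_{b\bmod q}c_q(a,b)e(-bn/q)$. Hence
\begin{equation}\label{eq:expansion}
S_M\Big(x,\frac aq+\beta\Big)=\sum_{b\bmod q}c_q(a,b)\,S_M\Big(x-\frac bq,\beta\Big).
\end{equation}
For $M\le N$, the Kusmin--Landau inequality yields
\begin{equation}\label{eq:KL}
S_M(y,\beta)\ll\|y\|^{-1}\qquad\text{if }\|y\|\ge2k|\beta|N^{k-1}.
\end{equation}
We prove the upper bounds uniformly in $M\le N$, as Section~\ref{sec:ae} requires.

\subsection{The minor arcs}
Weyl's inequality for cubes with a logarithmic loss goes back to Vaughan~\cite{vaughan}, who obtained a smaller power of the logarithm. The following simple version is enough here.

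\begin{proposition}\label{prop:minor}
Let $k=3$ and $N\ge2$. For $M\le N$, $x\in\T$ and $t\notin\Maj(N)$,
\[
S_M(x,t)\ll(N\log N)^{3/4}.
\]
\end{proposition}
\begin{proof}
Put $X=N^{1/20}$. By Dirichlet's theorem, $t=a/q+\beta$ with $(a,q)=1$, $q\le N^2/X$ and $q|\beta|\le X/N^2$.

Suppose first that $q\le NX$. By~\eqref{eq:hua} and~\eqref{eq:KL}, the terms of~\eqref{eq:expansion} with $\|x-b/q\|\ge6|\beta|N^2+1/q$ contribute
\[
\ll q^{2/3}\log2q\ll N^{7/10}\log N.
\]
There are $O(1+q|\beta|N^2)$ other terms. If $q|\beta|\le1/(12N^2)$, then $q>N^{3/4}$ because $t\notin\Maj(N)$, and these terms contribute $O(Nq^{-1/3})=O(N^{3/4})$.

If instead $q|\beta|>1/(12N^2)$, we estimate the terms $n\le|\beta|^{-1/3}$ trivially and apply the second derivative test on the remaining dyadic ranges. This gives, uniformly in $y$,
\[
S_M(y,\beta)\ll N^{3/2}|\beta|^{1/2}+|\beta|^{-1/3}.
\]
The $O(X)$ remaining terms of~\eqref{eq:expansion} then contribute
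\[
\ll X\big(N^{1/2}X^{1/2}+(q|\beta|)^{-1/3}\big)\ll XN^{2/3}\le N^{3/4}.
\]

Now suppose that $NX<q\le N^2/X$. Two Weyl differencing steps remove the linear term and give
\[
|S_M(x,t)|^4\ll N^3+N\sum_{m\le6N^2}d(m)\min\{N,\|mt\|^{-1}\}.
\]
Since $|m\beta|\le6/N$, we may replace $t$ by $a/q$ on the right, at the cost of a constant factor.

Shiu's theorem~\cite{shiu} implies that, for fixed $0<\alpha<1/2$,
\[
\sum_{\substack{m\le U\\ m\equiv r\,(\mathrm{mod}\,q)}}d(m)\ll_\alpha\frac{U\log U}q
\qquad(U\ge2,\ q\le U^{1-\alpha},\ (r,q)=1).
\]
If $(r,q)=v>1$, we write $m=vm'$ and apply this with $U/v$ and $q/v$. This gives the same bound multiplied by $d(v)$. Take $U=6N^2$ and $\alpha=1/40$, and group the $m$ by the class of $am$ modulo $q$. We find
\[
\sum_{m\le6N^2}d(m)\min\{N,\|am/q\|^{-1}\}
\ll\frac{N^2\log N}q\Big(Nd(q)+q\sum_{r\le q}\frac{d(r)}r\Big)\ll N^2(\log N)^3,
\]
because $d(q)\ll X<q/N$. The proposition follows.
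\end{proof}

\subsection{The major arcs}
In this subsection $k\ge3$ is arbitrary. Put
\[
I_M(y,\beta)=\int_0^Me(yz+\beta z^k)\,dz.
\]
The next approximation is standard; compare~\cite{br,bppsv}.

\begin{lemma}\label{lem:approx}
Let $M\le N$. For all real $y$ and $\beta$,
\begin{equation}\label{eq:integral}
I_M(y,\beta)\ll N(1+N|y|)^{-1/2}.
\end{equation}
If $t$ is as in~\eqref{eq:arcs} and $x=b/q+y$ with $|y|\le1/(2q)$, then
\begin{equation}\label{eq:approx}
S_M(x,t)=c_q(a,b)I_M(y,\beta)+O(q^{1-1/k}\log2q).
\end{equation}
In particular, the error is $O(q)$, and hence $O(N^{3/4})$.
\end{lemma}
\begin{proof}
For~\eqref{eq:integral} we may assume that $N|y|\ge1$. Let $f(z)=yz+\beta z^k$, and note that $f'$ is monotone on $[0,M]$. On the subinterval where $k|\beta|z^{k-1}\le|y|/2$ we have $|f'|\ge|y|/2$. On its complement we have $|f''|\ge|y|/N$. The first and second derivative tests for integrals give $O(|y|^{-1}+(N/|y|)^{1/2})$, as required.

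Every class $b'\not\equiv b\pmod q$ satisfies $\|x-b'/q\|\ge1/(2q)\ge2k|\beta|N^{k-1}$. By~\eqref{eq:hua} and~\eqref{eq:KL}, these classes contribute $O(q^{1-1/k}\log2q)$ to~\eqref{eq:expansion}. In the remaining term $|f'|\le3/4$, so $S_M(y,\beta)=I_M(y,\beta)+O(1)$ by~\cite[Lemma~4.8]{titchmarsh}.
\end{proof}

\begin{proposition}\label{prop:upper}
For $0<\lambda\le N$,
\[
\Big|\Big\{x:\max_{M\le N}\ \sup_{t\in\Maj(N)}|S_M(x,t)|>\lambda\Big\}\Big|\ll\Phi_N(\lambda).
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:approx}, there is a constant $B\ge1$ such that the maximal function in the statement is at most
\[
BN\sup_{q,b}\frac{C(q,b)}{(1+N\|x-b/q\|)^{1/2}}+BN^{3/4}.
\]
If $\lambda<2BN^{3/4}$, then $\Phi_N(\lambda)\gg1$ and the claim is trivial. Otherwise put $\theta=\lambda/(2BN)$. For each $x$ in the level set there are $q,b$ with
\[
C(q,b)\ge\theta,\qquad\|x-b/q\|\le\frac{C(q,b)^2}{\theta^2N}.
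\]
By Proposition~\ref{prop:count}, these arcs have total length $\ll N^{-1}\theta^{-4}(\log(2/\theta))^{\kappa-1}$.
\end{proof}

For the lower bound, define
\[
\mathcal E(N,Y)=\bigcup_{h(q)\le Y}\ \bigcup_{\substack{b\bmod q\\(b,q)=1}}\Big\{x\in\T:\Big\|x-\frac bq\Big\|\le\frac1{2N}\Big\}.
\]

\begin{proposition}\label{prop:lower}
Let $N$ be sufficiently large, and let $1\le Y\le N^{1/2}$. Then
\begin{equation}\label{eq:peak}
\W_N^{\Maj}(x)>\frac N{2Y^{1/2}}\qquad(x\in\mathcal E(N,Y)),
\end{equation}
and
\begin{equation}\label{eq:measure}
|\mathcal E(N,Y)|\gg\min\Big\{1,\frac{Y^2(\log2Y)^{\kappa-1}}N\Big\}.
\end{equation}
\end{proposition}
\begin{proof}
Let $x=b/q+y$ with $h(q)\le Y$, $(b,q)=1$ and $|y|\le1/(2N)$. By~\eqref{eq:height}, we have $q\le N^{2/3}$, and some $a$ coprime to $q$ satisfies $|c_q(a,b)|\ge Y^{-1/2}$. Also $|I_N(y,0)|\ge2N/\pi$. Hence~\eqref{eq:approx} gives
\[
|S_N(x,a/q)|\ge\frac{2N}{\pi Y^{1/2}}-O(N^{2/3}).
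\]
Since $NY^{-1/2}\ge N^{3/4}$, this proves~\eqref{eq:peak}.

For~\eqref{eq:measure} we use the overlap estimate of Duffin and Schaeffer~\cite{ds}. Fix $q,q'$ and put $v=(q,q')$. The map $(b,b')\mapsto b/q-b'/q'$ from $\Z/q\Z\times\Z/q'\Z$ is $v$-to-one onto the multiples of $v/(qq')$ in $\T$. So at most $2qq'/N$ pairs satisfy $0<\|b/q-b'/q'\|\le1/N$.

Let $F$ be the sum of the indicator functions of the arcs defining $\mathcal E(N,Y)$, and put $\mu=N^{-1}\sum_{h(q)\le Y}\varphi(q)$. The arcs have length $1/N$ and distinct centres. Therefore $\int F=\mu$, and Lemma~\ref{lem:count} gives
\[
\int F^2\le\mu+\frac2{N^2}\Big(\sum_{h(q)\le Y}q\Big)^2\ll\mu+\mu^2.
\]
By the Cauchy--Schwarz inequality, $|\mathcal E(N,Y)|\gg\min\{1,\mu\}$. A second application of Lemma~\ref{lem:count} gives~\eqref{eq:measure}.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:main}}
We first prove the distribution estimate of Theorem~\ref{thm:general}. The upper bound is Proposition~\ref{prop:upper}. For large $N$ and $N^{3/4}/2\le\lambda\le N/2$, the lower bound is Proposition~\ref{prop:lower} with $Y=N^2/(4\lambda^2)$. At $\lambda=N^{3/4}/2$ this gives a set of measure $\gg1$, which also covers smaller $\lambda$. For bounded $N$ it suffices to note that $|S_N(x,0)|>N/2$ when $\|x\|\le1/(2N)$.

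Now let $k=3$. By Proposition~\ref{prop:minor}, the minor arcs do not affect the level sets once $\lambda\ge B'(N\log N)^{3/4}$, for a suitable constant $B'$. Below this level $\Phi_N(\lambda)\gg1$. This proves~\eqref{eq:main}, and also
\begin{equation}\label{eq:maximal}
\Big|\Big\{x:\max_{M\le N}\W_M(x)>\lambda\Big\}\Big|\ll\frac{N^3(\log N)^{15}}{\lambda^4}\qquad(N\ge2,\ \lambda>0).
\end{equation}

It remains to integrate. For any $k\ge3$ and large $N$, put $\lambda_0=N^{3/4}(\log N)^{(\kappa-1)/4}$. Then $\Phi_N(\lambda)\asymp1$ for $\lambda\le\lambda_0$. For $\lambda\ge\lambda_0$, the function $\Phi_N(\lambda)$ is comparable to the second entry of the minimum in~\eqref{eq:Phi}. Thus
\[
\int_\T(\W^{\Maj}_N)^p\asymp\lambda_0^p+N^3\int_{\lambda_0}^N\lambda^{p-5}\Big(\log\frac{2N}\lambda\Big)^{\kappa-1}d\lambda
\asymp\begin{cases}\lambda_0^p,&p<4,\\ N^3(\log N)^\kappa,&p=4,\\ N^{p-1},&p>4.\end{cases}
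\]
The same holds for $\W_N$ when $k=3$. This proves Theorem~\ref{thm:main} and the norm estimates of Theorem~\ref{thm:general}.

\subsection{The asymptotic formulas}
Let $k=3$. The largest value of $C(q,b)$ among all representations $b/q$ of a rational point of $\T$ depends only on its reduced denominator $m$. It equals
\[
C^*(m)=\max_{v\ge1}C(mv,v),
\]
and the maximum exists by~\eqref{eq:hua}. By~\eqref{eq:mult} and the bound $C\le1$, the function $C^*$ is multiplicative. From~\eqref{eq:weil} and~\eqref{eq:cz} we have $C^*(\ell^j)\ll\ell^{-j/2}$, and hence
\begin{equation}\label{eq:Cstar}
C^*(m)\ll_\varepsilon m^{-1/2+\varepsilon}.
\end{equation}
Define
\begin{gather}
Z(s)=\sum_{m\ge1}\varphi(m)C^*(m)^s,\qquad
\mathfrak S=\prod_\ell\Big(1-\frac1\ell\Big)^{16}\sum_{j\ge0}\varphi(\ell^j)C^*(\ell^j)^4,\label{eq:constants}\\
J(y)=\sup_{\beta\in\R}|I_1(y,\beta)|,\qquad \mathfrak J(p)=\int_\R J(y)^p\,dy.\label{eq:J}
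\end{gather}
By~\eqref{eq:integral}, $0<\mathfrak J(p)<\infty$ for $p>2$.

For large $\ell$, \eqref{eq:cz} and~\eqref{eq:gamma} show that $C^*(\ell)=C(\ell,1)$. By~\eqref{eq:powers} and~\eqref{eq:gamma}, the Euler factor of $Z(s)$ at $\ell$ is therefore
\[
1+2^s\ell^{1-s/2}+O(\ell^{-1-\eta}),
\]
uniformly for $4\le s\le5$. So $Z(s)$ converges for $s>4$, the product $\mathfrak S$ converges to a positive number, and $Z(s)\zeta(s/2-1)^{-2^s}\to\mathfrak S$ as $s\downarrow4$. Since $\zeta(s/2-1)^{2^s-16}\to1$, it follows that $Z(4+2u)\sim\mathfrak Su^{-16}$ as $u\downarrow0$.

The function $Z(4+2u)$ is the Laplace transform of the positive measure with mass $\varphi(m)C^*(m)^4$ at each point $-2\log C^*(m)$. Karamata's Tauberian theorem gives
\begin{equation}\label{eq:karamata}
\sum_{C^*(m)\ge\theta}\varphi(m)C^*(m)^4\sim\frac{\mathfrak S}{16!}\Big(2\log\frac1\theta\Big)^{16}\qquad(\theta\to0).
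\end{equation}

Fix $p\ge4$, and write $Z_\theta(p)=\sum_{C^*(m)\ge\theta}\varphi(m)C^*(m)^p$. Proposition~\ref{prop:minor} and Lemma~\ref{lem:approx} imply
\[
\W_N(x)\le N\max_{\substack{(b,m)=1\\ C^*(m)\ge N^{-1/4}}}C^*(m)\,J\big(N\|x-b/m\|\big)+O(N^{3/4}\log N).
\]
Here we used that $J$ is even and at most $1$. Bounding the $p$th power of the maximum by the sum of the $p$th powers, we obtain
\begin{equation}\label{eq:asym-upper}
\|\W_N\|_{L^p(\T)}\le\big(N^{p-1}\mathfrak J(p)Z_{N^{-1/4}}(p)\big)^{1/p}+O(N^{3/4}\log N).
\end{equation}

For the reverse inequality, fix $A\ge1$ and $0<\delta<1/4$. Put $\theta=N^{-1/4+\delta}$ and $J_A(y)=\sup_{|\beta|\le A}|I_1(y,\beta)|$, and let $N$ be large. If $C^*(m)\ge\theta$, then $m\le N^{1/2-\delta}$ by~\eqref{eq:Cstar}. The arcs of radius $A/N$ around the reduced fractions with these denominators are thus disjoint. By~\eqref{eq:hua}, a modulus $q$ at which $C^*(m)$ is attained satisfies $q\ll\theta^{-3}$, so $q\le N^{3/4}$. Hence~\eqref{eq:approx} applies for $|y|\le A/N$ and $|\beta|\le A/N^3$, and gives
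\[
\W_N(b/m+y)\ge NC^*(m)J_A(Ny)-O(N^{3/4}).
\]
Therefore
\begin{equation}\label{eq:asym-lower}
\|\W_N\|_{L^p(\T)}\ge\Big(N^{p-1}Z_\theta(p)\int_{-A}^AJ_A(y)^p\,dy\Big)^{1/p}-O(N^{3/4}).
\end{equation}
In~\eqref{eq:asym-upper} and~\eqref{eq:asym-lower}, use~\eqref{eq:karamata} if $p=4$ and the convergence of $Z(p)$ if $p>4$. In both cases the error terms are of smaller order than the main terms. Letting $N\to\infty$, and then $A\to\infty$ and $\delta\to0$, proves Theorem~\ref{thm:asymptotic}.

\section{Growth at almost every point}\label{sec:ae}
Since $g$ is monotone, the series~\eqref{eq:series} converges if and only if
\begin{equation}\label{eq:dyadic}
\sum_{j\ge1}\frac{j^{\kappa-1}}{g(2^j)^4}<\infty.
\end{equation}

Suppose that $k=3$ and that~\eqref{eq:dyadic} holds. For each $\varepsilon>0$, \eqref{eq:maximal} gives
\[
\Big|\Big\{x:\max_{M\le2^{j+1}}\W_M(x)>\varepsilon2^{3j/4}g(2^j)\Big\}\Big|\ll\frac{j^{15}}{\varepsilon^4g(2^j)^4}.
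\]
By the Borel--Cantelli lemma, the upper limit in Theorem~\ref{thm:ae} is at most $\varepsilon$ almost everywhere. It therefore vanishes almost everywhere.

Now let $k\ge3$, and suppose that the series diverges. We use the theorem of Koukoulopoulos and Maynard~\cite{km}: if $\rho(q)\ge0$ and $\sum_q\varphi(q)\rho(q)=\infty$, then for almost every $x$ there are infinitely many reduced fractions $b/q$ with $|x-b/q|\le\rho(q)$.

Let $\mathcal J$ be the set of sufficiently large $j$ with $g(2^j)\le j^\kappa$. The other indices contribute a finite amount to the series in~\eqref{eq:dyadic}, so the sum over $\mathcal J$ diverges. For $j\in\mathcal J$, put
\[
Y_j=\frac{2^{j/2}}{g(2^j)^2}\in[2^{j/4},2^{j/2}].
\]
For regular $q$, let $j(q)$ be the least $j\in\mathcal J$ with $h(q)\le Y_j$, and set $\rho(q)=2^{-j(q)-1}$. Set $\rho(q)=0$ for all other $q$. By Lemma~\ref{lem:count},
\[
\sum_q\varphi(q)\rho(q)\ge\frac14\sum_{j\in\mathcal J}2^{-j}\sum_{h(q)\le Y_j}\varphi(q)\gg\sum_{j\in\mathcal J}\frac{j^{\kappa-1}}{g(2^j)^4}=\infty.
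\]
Also $j(q)\to\infty$ as $q\to\infty$, by~\eqref{eq:height}. Hence almost every $x$ lies in $\mathcal E(2^j,Y_j)$ for infinitely many $j\in\mathcal J$. By~\eqref{eq:peak},
\[
\W_N(x)>\tfrac12N^{3/4}g(N)
\]
for infinitely many $N$. Applying this to $Ag$ for every positive integer $A$ shows that the upper limit is infinite almost everywhere. This completes the proofs of Theorems~\ref{thm:ae} and~\ref{thm:general}.

\appendix
\section{Complete sums close to Weil's bound}\label{app:katz}
We need Weil's bound to be nearly attained at every large prime, with an error that is summable against $1/\ell$. This is a case of effective equidistribution; see~\cite{flx} for general results of that kind. We deduce it from a single high moment.

\begin{proposition}\label{prop:katz}
For $k\ge3$ there is $\eta\in(0,1)$ such that $\ell\,C(\ell,1)^2=(k-1)^2+O(\ell^{-\eta})$.
\end{proposition}
\begin{proof}
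Put $n=k-1$ and let $\ell$ be large. In view of~\eqref{eq:weil}, only the lower bound needs proof. Write $A(b)=\ell^{1/2}c_\ell(1,b)$. Since $C(\ell,b)=C(\ell,1)$ for $b\ne0$,
\[
\ell\,C(\ell,1)^2\ge\max_{b\ne0}|A(b)|^2.
\]

We use the following facts from Katz~\cite{katz}. The function $-A$ is the trace function of a lisse sheaf $\mathcal F$ on the affine line over $\mathbb F_\ell$, the normalized Airy sheaf. It has rank $n$, is pure of weight $0$, and all its slopes at infinity equal $k/n$. By~\cite[Theorem~19]{katz}, for $\ell$ large in terms of $k$, its geometric monodromy group $G$ is $\mathrm{Sp}_n$ if $k$ is odd and $\mathrm{SL}_n$ if $k$ is even.

For $m\ge2$, let $\mathcal G=(\mathcal F\otimes\mathcal F^\vee)^{\otimes m}$. This sheaf has rank $n^{2m}$ and trace function $|A|^{2m}$. The dimension of $H^2_c(\mathcal G)$ is the dimension of the $G$-coinvariants, namely
\[
\mu_m=\int_{K}|\operatorname{tr}u|^{2m}\,du,
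\]
where $K$ is a maximal compact subgroup of $G(\mathbb C)$. The arithmetic monodromy group normalizes $G$, and the normalizer of $G$ in $\mathrm{GL}_n$ is generated by $G$ and the scalars. Scalars act trivially on $\mathcal G$. Hence Frobenius acts on $H^2_c(\mathcal G)$ as multiplication by $\ell$.

The Euler characteristic formula gives
\[
\dim H^1_c(\mathcal G)=\mu_m-n^{2m}+\operatorname{Swan}_\infty(\mathcal G)\le2n^{2m}.
\]
By Deligne's theorem~\cite{deligne}, the Frobenius eigenvalues on $H^1_c(\mathcal G)$ have modulus at most $\ell^{1/2}$. We apply the trace formula and remove the term $b=0$, which is at most $n^{2m}$. This yields
\[
\frac1\ell\sum_{b\ne0}|A(b)|^{2m}\ge\mu_m-3n^{2m}\ell^{-1/2}.
\]

The elements of $K$ within $1/m$ of the identity in operator norm form a set of measure $\gg m^{-n^2}$, and they satisfy $|\operatorname{tr}u|\ge n(1-1/m)$. Thus $\mu_m\gg n^{2m}m^{-n^2}$. With $m=\lfloor\ell^{1/(4n^2)}\rfloor$, we get $\max_{b\ne0}|A(b)|^{2m}\gg n^{2m}\ell^{-1/4}$. Therefore
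\[
\max_{b\ne0}|A(b)|^2\ge n^2\Big(1-O\Big(\frac{\log\ell}m\Big)\Big),
\]
and we may take $\eta=1/(5n^2)$.
\end{proof}

\end{document}
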